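\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Zeros of planar Ising models via spherical areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Livine and Bonzom attached complex Ising weights to a triangulated sphere in $\mathbb R^3$ and predicted that the partition function vanishes at these weights. Lis proved this using the Kac--Ward determinant and a flat $\mathrm{SU}(2)$ connection.

We give a short proof that needs neither. Each edge vector is written as a $2\times2$ matrix of rank one. A computation of spherical area shows that the weight of a cycle is minus the trace of the product of its matrices. The partition function then cancels because the side vectors of a triangle add up to zero. The proof treats all immersions, and shows that certain branch points require a change of sign in some of the weights.
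\end{abstract}

\maketitle

\section{Introduction and main result}

Complex zeros of the Ising partition function have served to locate phase transitions since Lee and Yang~\cite{LY}, who varied the magnetic field, and Fisher~\cite{Fis}, who varied the temperature. Livine and Bonzom~\cite{LB} predicted a large family of zeros of the second kind, given by the angles of a polyhedron, from a nonrigorous saddle point analysis of spin networks. Their formula was known for the tetrahedron~\cite{BL}, and Garay and Livine~\cite{GL} settled its sign convention and tested it on further examples. The only general proof that we know of is due to Lis~\cite{Lis}. The purpose of this note is to give a shorter and more elementary one.

Let $G=(V,E)$ be a finite triangulation of the oriented sphere, with set of faces $U$ and trivalent dual $G^*=(U,E^*)$. An edge and its dual are denoted by the same letter. For weights $y\colon E^*\to\mathbb C$, put
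\[
Z_{G^*}(y)=\sum_{\omega}y(\omega),\qquad y(\omega)=\prod_{e\in\omega}y_e ,
\]
where $\omega$ runs over the even subgraphs of $G^*$, that is, the (possibly empty) unions of vertex-disjoint cycles. If $y_e=\tanh J_e$, then the Ising model on $G^*$ with couplings $J$ has partition function $2^{|U|}Z_{G^*}(y)\prod_e\cosh J_e$.

Following~\cite{Lis}, an \emph{immersion} is a map $\x\colon V\to\mathbb R^3$ that sends each face to a nondegenerate triangle. If a face $u$ has vertices $a,b,c$ in counterclockwise order, we write $u=abc$ and let $\n_u$ be the unit vector in the direction of $(\x_b-\x_a)\times(\x_c-\x_a)$. (The two coherent choices of normals in~\cite{Lis} are the two orientations of the sphere.) Let $e=ab$ be the edge between $u=abc$ and $u'=bad$. Let $\varphi_e,\varphi'_e$ be the angles of these triangles at $c$ and $d$, and let $\vartheta_e\in[-\pi,\pi]$ be the angle of the right-handed rotation about $\x_b-\x_a$ that takes $\n_u$ to $\n_{u'}$. If $\n_{u'}=-\n_u$, we fix either of the values $\pm\pi$. The weights of Livine and Bonzom are
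\begin{equation}\label{eq:y}
y_e=\exp\Big(\frac{i\vartheta_e}2\Big)\sqrt{\tan\frac{\varphi_e}2\,\tan\frac{\varphi'_e}2}.
\end{equation}

This notion of immersion allows branch points, and we need to say which of them matter. For a closed oriented polygon $\Gamma$ on the unit sphere, let $A(\Gamma)\in\mathbb R/4\pi\mathbb Z$ be the \emph{area on its left}. Precisely, $A(\Gamma)$ is the integral of an integer-valued function that is locally constant off $\Gamma$ and increases by one whenever a side is crossed from right to left. Such a function is unique up to adding an integer. The same definition applies to formal sums of polygons, in which oppositely oriented arcs cancel, and $A$ is additive.

The \emph{link} $L_v$ of a vertex $v$ is the spherical polygon formed by the directions pointing from $\x_v$ into the triangles around $v$, traversed counterclockwise. It has one corner for each edge $e\ni v$. The angle on its left at this corner is $\pi+\vartheta_e$, the angle between the two triangles on the side of their normals. If $L_v$ is a simple curve, the Gauss--Bonnet formula therefore gives
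\begin{equation}\label{eq:GB}
A(L_v)\equiv2\pi+\sum_{e\ni v}\vartheta_e\pmod{4\pi}.
\end{equation}
For an arbitrary link the two sides agree modulo $2\pi$ (see Section~\ref{s:sing}). We call $v$ \emph{singular} if they do not agree modulo $4\pi$.

\begin{theorem}\label{thm:main}
Let $\x$ be an immersion and let $y$ be given by~\eqref{eq:y}.
\begin{enumerate}
\item[(i)] If no vertex is singular, and in particular if the piecewise linear extension of $\x$ is injective or just locally injective, then
\[
Z_{G^*}(y)=0.
\]
\item[(ii)] In general, there is a set $D\subset E$ whose vertices of odd degree are exactly the singular vertices. For any such $D$, the polynomial $Z_{G^*}$ vanishes once $y_e$ is replaced by $-y_e$ for all $e\in D$.
\end{enumerate}
\end{theorem}

The proof in~\cite{Lis} starts from the Kac--Ward theorem~\cite{KW}. It redraws a subdivision of $G^*$ in the plane, diagonalises the blocks of the Kac--Ward matrix to obtain an $\mathrm{SU}(2)$ connection, and proves flatness by means of Euler angles and a deformation argument. We too use $2\times2$ matrices, but we read them off directly from the edge vectors in $\mathbb R^3$ and work with the sum $Z_{G^*}$ itself. We quote only the half-angle formulas for a triangle, two classical formulas for spherical area, and Euler's formula for planar graphs. Unlike~\cite{Lis}, we do not describe the kernel of the Kac--Ward matrix.

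\begin{remark}\label{rem:scope}
Theorem 1.1 of~\cite{Lis} (we refer to the arXiv version) is stated with no condition on the vertices. Some condition is necessary: Remark~\ref{rem:example} gives an immersion with $Z_{G^*}(y)\ne0$. One is implicit in the last step of the proof there, which deforms the triangles around each vertex from a flat embedded position. A vertex that admits such a deformation is not singular, because the two sides of~\eqref{eq:GB} vary continuously and always agree modulo $2\pi$. Thus (i) covers every immersion to which that argument applies, and (ii) covers all the remaining ones.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Freidel and Hnybida~\cite{FH}, in their work on spin networks, place rank-one matrices on edges and use that the two orientations of a cycle add up to a scalar. For our matrices, Lemma~\ref{lem:cancel} could also be deduced from their determinant formula, or from Dyson's theorem on quaternion determinants~\cite{Dys,Ken}. Our direct proof pairs the two orientations of a loop at the end of a path, as Duminil-Copin and Smirnov do in~\cite{DCS}. Lemma~\ref{lem:phase} is Pancharatnam's formula from optics~\cite{Pan}, and the alternating sum~\eqref{eq:links} is modelled on the Brianchon--Gram relation for polytopes.
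\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A cancellation along self-avoiding paths}
We write $\bar e$ and $\bar\gamma$ for the reversals of a directed edge $e$ and a walk $\gamma$ in $G^*$. Given matrices $P_e$ on the directed edges, we put $P_\gamma=P_{e_1}\cdots P_{e_n}$ for $\gamma=(e_1,\dots,e_n)$. An \emph{oriented cycle} is a cycle together with a starting vertex and a direction.

\begin{lemma}\label{lem:cancel}
Suppose that there are $2\times2$ matrices $P_e$ such that
\begin{enumerate}
\item[(a)] for every $u\in U$, the matrices of the edges leaving $u$ add up to $\Id$;
\item[(b)] $P_eP_{\bar e}=0$ for every directed edge $e$;
\item[(c)] $P_C+P_{\bar C}=-y(C)\,\Id$ for every oriented cycle $C$.
\end{enumerate}
Then $Z_{G^*}(y)=0$.
\end{lemma}

\begin{proof}
For $W\subset U$, let $Z[W]$ be the total weight of the even subgraphs that avoid $W$. Let $\gamma$ run over the self-avoiding paths from a fixed vertex, including the path of length zero, and let $\gamma^-$ be the set of vertices of $\gamma$ other than the last. A \emph{lasso} is such a path $\gamma$ followed by an oriented cycle $C$ that starts at the last vertex of $\gamma$ and avoids $\gamma^-$. Consider the finite sums
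\[
X=\sum_\gamma Z[\gamma]\,P_\gamma,\qquad
X^-=\sum_\gamma Z[\gamma^-]\,P_\gamma,\qquad
Y=\sum_{\text{lassos }(\gamma,C)}Z[\gamma\cup C]\,P_\gamma P_C .
\]

An even subgraph that avoids $\gamma^-$ either avoids the last vertex of $\gamma$ as well, or has exactly one cycle through it. The two directions of this cycle give two lassos, so (c) yields
\[
X^-=X-Y.
\]

On the other hand, (a) gives $X=\sum_{\gamma,e}Z[\gamma]P_\gamma P_e$, where $e$ leaves the last vertex of $\gamma$. If $e$ reverses the last step of $\gamma$, the term vanishes by (b). Otherwise $\gamma$ followed by $e$ is a self-avoiding path of positive length or a lasso, and each of these arises exactly once. The path of length zero contributes $Z_{G^*}(y)\,\Id$ to $X^-$, so
\[
X=X^--Z_{G^*}(y)\,\Id+Y.
\]
Adding the two identities gives $Z_{G^*}(y)=0$.
\end{proof}

\subsection{Edge vectors as matrices}
For a unit vector $\p=(p_1,p_2,p_3)$, let
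\[
\Pi(\p)=\frac12(\Id+\p\cdot\sigma),\qquad\text{where}\quad
\p\cdot\sigma=\begin{pmatrix}p_3&p_1-ip_2\\p_1+ip_2&-p_3\end{pmatrix}.
\]
This is an orthogonal projection of rank one, and $\Pi(-\p)=\Id-\Pi(\p)$.

Let $e$ be a directed edge of $G^*$ leaving $u$. It crosses an edge of $G$ with one endpoint $a$ on its left and one endpoint $b$ on its right. With $s_u$ denoting half the perimeter of the triangle $u$, define
\[
\ell_e=|\x_b-\x_a|,\qquad \p_e=\frac{\x_b-\x_a}{\ell_e},\qquad P_e=\frac{\ell_e}{s_u}\,\Pi(\p_e).
\]
The three edges leaving $u$ satisfy $\sum\ell_e=2s_u$ and $\sum\ell_e\p_e=0$, which gives (a). Since $\p_{\bar e}=-\p_e$, we also have (b).

The adjugate $\adj M=(\tr M)\,\Id-M$ of $2\times2$ matrices is linear, reverses products, and sends $\Pi(\p)$ to $\Pi(-\p)$. The scalars $\ell_e/s_u$ have the same product along $C$ and along $\bar C$. Hence $P_{\bar C}=\adj P_C$, and (c) reduces to the identity
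\begin{equation}\label{eq:trace}
\tr P_C=-y(C).
\end{equation}

\subsection{Traces and spherical areas}\label{s:area}
The following classical formula computes the trace.

\begin{lemma}\label{lem:phase}
If $\Gamma$ is a closed spherical polygon with corners $\p_1,\dots,\p_n$ and side lengths $\alpha_1,\dots,\alpha_n\in(0,\pi)$, then
\[
\tr\big(\Pi(\p_1)\cdots\Pi(\p_n)\big)=\exp\Big(\frac{iA(\Gamma)}2\Big)\prod_{j=1}^n\cos\frac{\alpha_j}2 .
\]
\end{lemma}

\begin{proof}
Call the trace $t(\p_1,\dots,\p_n)$. If we write $\Pi(\p)=\psi_\p\psi_\p^*$ with $\psi_\p\in\mathbb C^2$, it equals the cyclic product $\prod_j\psi_{\p_j}^*\psi_{\p_{j+1}}$. From $(\p\cdot\sigma)(\q\cdot\sigma)=(\p\cdot\q)\,\Id+i(\p\times\q)\cdot\sigma$ we get
\[
2t(\p,\q)=1+\p\cdot\q,\qquad
4t(\p,\q,\rr)=1+\p\cdot\q+\q\cdot\rr+\rr\cdot\p+i\det(\p,\q,\rr).
\]
The first identity gives $|\psi_{\p_j}^*\psi_{\p_{j+1}}|=\cos(\alpha_j/2)$, so the modulus is as claimed.

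By the formula of Euler and Lagrange (see~\cite{Eri}), the signed area $\Delta\in(-2\pi,2\pi)$ of a nondegenerate spherical triangle $(\p,\q,\rr)$ satisfies
\[
\cot\frac\Delta2=\frac{1+\p\cdot\q+\q\cdot\rr+\rr\cdot\p}{\det(\p,\q,\rr)}.
\]
As $\Delta$ has the sign of the determinant, $\arg t(\p,\q,\rr)=\Delta/2$. Now choose $\q$ off the great circles that contain the sides of $\Gamma$. The boundaries of the triangles $(\q,\p_j,\p_{j+1})$ add up to $\Gamma$, and
\[
\prod_jt(\q,\p_j,\p_{j+1})=t(\p_1,\dots,\p_n)\prod_j|\psi_\q^*\psi_{\p_j}|^2 .
\]
The last product is positive, so $\arg t(\p_1,\dots,\p_n)\equiv A(\Gamma)/2$ modulo $2\pi$.
\end{proof}

For an oriented cycle $C=(e_1,\dots,e_n)$, let $\Gamma_C$ be the closed polygon that joins $\p_{e_1},\dots,\p_{e_n}$ by shortest arcs. Consider a triangle $u$ visited by $C$. Let $\ell,\ell'$ be the lengths of the two sides crossed by $C$, let $\ell''$ be the length of the third, and let $\varphi,\varphi',\alpha$ be the respective opposite angles. The two vectors $\p_e$ both point away from the common vertex of the crossed sides, or both towards it. So the corresponding side of $\Gamma_C$ has length $\alpha$. The half-angle formulas give
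\[
\frac{\ell\ell'}{s_u^2}\cos^2\frac\alpha2=\frac{s_u-\ell''}{s_u}=\tan\frac\varphi2\,\tan\frac{\varphi'}2 .
\]
Taking square roots, multiplying along $C$ and applying Lemma~\ref{lem:phase}, we find
\begin{equation}\label{eq:modulus}
\tr P_C=\exp\Big(\frac{iA(\Gamma_C)}2\Big)\,|y(C)| .
\end{equation}
It remains to compute the area.

\begin{lemma}\label{lem:area}
If \eqref{eq:GB} holds at every vertex, then $A(\Gamma_C)\equiv2\pi+\sum_{e\in C}\vartheta_e\pmod{4\pi}$ for every oriented cycle $C$.
\end{lemma}

\begin{proof}
Write $[ab]$ for the direction of $\x_b-\x_a$. For a face $u=abc$, let $L_u$ be the great circle orthogonal to $\n_u$, oriented counterclockwise about $\n_u$. The directions of the sides cut it into six arcs,
\[
[ab]\xrightarrow{\ I_a\ }[ac]\xrightarrow{\ J_c\ }[bc]\xrightarrow{\ I_b\ }[ba]
\xrightarrow{\ J_a\ }[ca]\xrightarrow{\ I_c\ }[cb]\xrightarrow{\ J_b\ }[ab].
\]
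The link $L_a$ is the sum of the arcs $I_a$ over the faces at $a$. For the edge $e=ab$, let $L_e$ consist of the half circle $I_a+J_c+I_b$ from $[ab]$ to $[ba]$, and the analogous half circle from $[ba]$ to $[ab]$ given by the other face at $e$. On the left of $L_u$ lies a hemisphere, and on the left of $L_e$ lies a lune of angle $\pi+\vartheta_e$. Hence
\[
A(L_u)\equiv2\pi,\qquad A(L_e)\equiv2\pi+2\vartheta_e .
\]

Let $S\subset V$ be the set of vertices in the disc on the left of $C$, and let $E_S$ and $U_S$ be the sets of edges and faces of $G$ with all their vertices in $S$. We claim that
\begin{equation}\label{eq:links}
\Gamma_C=\sum_{v\in S}L_v-\sum_{e\in E_S}L_e+\sum_{u\in U_S}L_u .
\end{equation}
We compare the arcs that a face $abc$ contributes to the two sides. Up to cyclic relabelling there are four cases.
\begin{itemize}
\item None of $a,b,c$ is in $S$. Both contributions are zero.
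\item Only $a$ is in $S$. Then $C$ enters through $ab$ and leaves through $ac$, so $\Gamma_C$ runs from $[ab]$ to $[ac]$. Both contributions are $I_a$.
\item Only $a$ and $b$ are in $S$. Then $C$ enters through $bc$ and leaves through $ac$, so $\Gamma_C$ runs from $[bc]$ to $[ac]$. This arc is $-J_c=I_a+I_b-(I_a+J_c+I_b)$.
\item All three are in $S$. Then $C$ misses the face. With $I=I_a+I_b+I_c$ and $J=J_a+J_b+J_c$, the right side receives $I-(2I+J)+(I+J)=0$.
\end{itemize}
This proves~\eqref{eq:links}. When we take areas, the angles of the edges in $E_S$ cancel, and those of the edges with exactly one endpoint in $S$ remain:
\[
A(\Gamma_C)\equiv2\pi\big(|S|-|E_S|+|U_S|\big)+\sum_{e\in C}\vartheta_e .
\]
The closed disc on the left of $C$ consists of $|S|$ faces, $|E_S|+n$ edges and $|U_S|+n$ vertices of $G^*$. By Euler's formula the bracket equals one.
\end{proof}

Lemma~\ref{lem:area} and~\eqref{eq:modulus} give~\eqref{eq:trace}. Hence Lemma~\ref{lem:cancel} applies, and part (i) of Theorem~\ref{thm:main} is proved.

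\subsection{Singular vertices}\label{s:sing}
We first check that~\eqref{eq:GB} always holds modulo $2\pi$. Write $L_v$ as a sum of triangles with a common corner $\q$, as in the proof of Lemma~\ref{lem:phase}. The area on the left of each triangle is the sum of the three angles on its left, minus $\pi$. Modulo $2\pi$, the angles at $\q$ add up to zero and the two angles at the corner of an edge $e$ add up to $\pi+\vartheta_e$. Thus $A(L_v)\equiv\sum_{e\ni v}\vartheta_e\pmod{2\pi}$, and at a singular vertex the two sides of~\eqref{eq:GB} differ by $2\pi$.

Let $k$ be the number of singular vertices. For $S=V$ the right side of~\eqref{eq:links} is zero, by the last of the four cases. Taking areas gives $2\pi(|V|-|E|+|U|+k)\equiv0\pmod{4\pi}$, so $k$ is even. We may therefore join the singular vertices in pairs by paths in $G$, and the sum of these paths modulo two is a set $D$ as in (ii).

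Given any such $D$, add $2\pi$ to $\vartheta_e$ for each $e\in D$. This changes the sign of $y_e$ on $D$ and makes~\eqref{eq:GB} true at every vertex. It does not affect the formula for $A(L_e)$, so the proof of (i) applies unchanged to the new angles. This proves (ii). \qed

\begin{remark}\label{rem:example}
The change of signs cannot be omitted. Let $G$ be the double pyramid over a cycle of length eight, and wrap it twice around the regular octahedron: send the apexes to $(0,0,\pm1)$ and the $j$th vertex of the cycle to $(\cos\frac{j\pi}2,\sin\frac{j\pi}2,0)$. With outward normals, every edge has $\varphi_e=\varphi_e'=\pi/3$ and $\vartheta_e=\arccos\frac13$, so all weights equal $w=(\sqrt2+i)/3$. Even subgraphs of $G^*$ are the interfaces of spin configurations on $V$ with spin $+$ at the upper apex. Each value of the spin at the lower apex gives a transfer matrix along the cycle, and so
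\[
w^{-16}Z_{G^*}(y)=\tr\left[\begin{pmatrix}w^{-2}&1\\1&1\end{pmatrix}^{8}\right]
+\tr\left[\begin{pmatrix}w^{-1}&1\\1&w^{-1}\end{pmatrix}^{8}\right].
\]
The two matrices have eigenvalues $1-(\sqrt2\pm1)i$ and $(\sqrt2\pm1)-i$ respectively. Each has argument $-\pi/8$ or $-3\pi/8$, so all four eighth powers are negative and $Z_{G^*}(y)\neq0$. By continuity this persists when the vertices are moved slightly into general position.

Here the singular vertices are the two apexes. The two traces are equal, and changing signs along a path between the apexes turns their sum into their difference, in agreement with (ii).
\end{remark}

\end{document}
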